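\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Alb}{Alb}
\numberwithin{equation}{section}

\title[The symmetric square of a curve]{An elementary proof of a characterization of the symmetric square of a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mendes Lopes, Pardini and Pirola proved that a surface of general type of irregularity $q$ carrying a $1$-connected curve $D$ with $D^2>0$ and $p_a(D)=q$ is birational to a product of two curves or to a symmetric square. We give a short proof whose main tools are the index theorem and Hodge symmetry. It uses no vanishing theorem, generic or otherwise, and no earlier characterization of products or of symmetric squares.
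\end{abstract}
\maketitle

\section{Introduction}

The purpose of this note is to prove by elementary means a theorem that recognizes products of curves and symmetric squares from one divisor.
\medskip

The symmetric square $S^2(C)$ of a smooth curve of genus $q$ has irregularity $q$, and its coordinate curves $p+C$ have genus $q$ and self-intersection $1$. On a product of two curves, the union of a horizontal and a vertical fibre likewise has positive self-intersection and arithmetic genus equal to the irregularity.

Catanese, Ciliberto and Mendes Lopes (\cite[Thm.~0.20]{ccm}) characterized $S^2(C)$ by its family of coordinate curves. Later Mendes Lopes, Pardini and Pirola (\cite{mpp}) showed that a single curve is enough, even a reducible or nonreduced one.

\begin{thm}[\cite{mpp}]\label{main}
Let $D$ be a $1$-connected curve on a surface $S$ of general type and irregularity $q$. If $D^2>0$ and $p_a(D)=q$, then one of the following holds:
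\begin{itemize}
\item[(a)] the minimal model of $S$ is a product of curves of genera $g_1,g_2\ge 2$, with $g_1+g_2=q$;
\item[(b)] the minimal model of $S$ is $S^2(C)$, for a smooth curve $C$ of genus $q$. Here $C$ is a component of $D$, and $C^2=1$ on the minimal model.
\end{itemize}
For $2$-connected $D$, case {\rm (b)} holds and case {\rm (a)} does not.
\end{thm}

To our knowledge the proof in \cite{mpp} is the only one in the literature; its method is developed further in \cite{bn} and \cite{saez}. It recognizes products by a lemma of Beauville (\cite{be1}), and otherwise reduces to a smooth $D$ by a theorem on base points of adjoint systems. Debarre's inequality and Arakelov's theorem then show that the Albanese image is a surface, and the Green--Lazarsfeld structure theorem (\cite{gl1}, \cite{gl2}) shows that $D$ moves. A result on isotrivial families and the classification in \cite{ccm} finish the argument. None of these results is used here.
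\medskip

Our proof has two steps. In \S\ref{sec:red} we add the components of $D$ one at a time and compare the growth of the first Betti number with that of $p_a$. This one count gives the structure of $D$ and of $\Alb(S)$, and lets us assume that $D$ has at most two components. In \S\ref{sec:move} we construct, for a general point $p$ of a suitable component, a curve $D_p$ that meets $D$ only at $p$. The obstruction to the existence of $D_p$ is annihilated by the class in $H^1(\OO_S)$ of a simple pole at $p$, and the index theorem then forces it to vanish. The birational map $S^2(C)\dashrightarrow S$ is $p+p'\mapsto D_p\cap D_{p'}$. When $D$ has two components, the same construction shows by contradiction that $S$ retracts onto each of them, and this gives the product.

Several ideas are borrowed. From \cite{mpp} come the removal of rational tails, the use of a subcurve of square zero to get a fibration, and the twisted restriction sequence \eqref{seq}. Conjugating a cup product into a wedge product of holomorphic forms is the method of \cite{gl1}, and the resulting equation $\omega\wedge\alpha=0$ is studied in \cite{be2}. Recovering a symmetric square from a family with two members through a general point is classical (cf.\ \cite[\S0]{ccm}, \cite{saez}), as is the way we order the components of a $1$-connected curve.
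\bigskip

\noindent{\bf Notation:} Surfaces are smooth and projective over $\mathbb C$. By a \emph{curve} on a surface we mean an effective divisor $D\neq0$, and \emph{irreducible} includes reduced. The curve $D$ is \emph{$m$-connected} if $AB\ge m$ whenever $D$ is the sum of two curves $A,B$. We write $H_1(D,\Z)$ and $b_1(D)$ for the first homology group and Betti number of the support of $D$, and $\equiv$ for numerical equivalence. A morphism \emph{contracts} $D$ if it is constant on each component, and it is \emph{generically finite} if it is so onto its image. A \emph{fibration} is a morphism onto a smooth curve with connected fibres.

\section{Auxiliary facts}

Besides the basic theory of curves, surfaces and their Picard and Albanese varieties (see \cite{bhpv}), we use two standard facts.
\medskip

$\bullet$ \emph{The index theorem.} If $H$ is a divisor with $H^2>0$, then the intersection form is negative definite on numerical classes orthogonal to $H$. So every curve $Z$ with $HZ=0$ has $Z^2<0$, and only finitely many such curves are irreducible. In particular, a curve contracted by a generically finite morphism to a projective variety has negative square. Also, if $A,F$ are curves with $A^2\ge0$ and $AF=F^2=0$, then $A$ and $F$ are numerically proportional.
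\smallskip

$\bullet$ \emph{Hodge symmetry} (see \cite{gl1}, \cite{be2}). Let $X$ be a smooth projective variety and give $\eta\in\Pic^0(X)$ its flat unitary structure. Conjugation of harmonic forms defines antilinear isomorphisms
\[
H^i(X,\eta)\to H^0(X,\Omega^i_X\otimes\eta^{-1}),\qquad e\mapsto\bar e,
\]
which commute with pull-backs and take cup products to wedge products.
\medskip

The first lemma is a well known weak form of the Lefschetz theorem (cf.\ \cite{ra}, \cite{nori}).

\begin{lem}\label{lef}
If $D$ is a curve with connected support on a surface $S$ and $D^2>0$, then $H_1(D,\Z)\to H_1(S,\Z)$ is surjective.
\end{lem}
\begin{proof}
Otherwise the cokernel has a nontrivial finite quotient, which defines a connected \'etale cover of $S$ of degree $\ge2$ that is trivial over $D$. The pull-back of $D$ is a sum of disjoint copies of $D$, each of square $D^2>0$. This contradicts the index theorem.
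\end{proof}

The second lemma takes the place of generic vanishing.

\begin{lem}\label{wedge}
Let $a\colon S\to J$ be a generically finite morphism from a surface to an abelian variety, and set $V:=a^*H^0(\Omega^1_J)$. Let $(\omega_p)$ be a family of nonzero elements of $V$, every infinite subfamily of which spans $V$. Then all but countably many indices $p$ have the following property: if $\eta\in\Pic^0(S)$ is nontrivial and $\alpha\in H^0(\Omega^1_S\otimes\eta)$ satisfies $\omega_p\wedge\alpha=0$, then $\alpha=0$.
\end{lem}
\begin{proof}
Suppose that the property fails for $p$. Then $\alpha=h\omega_p$ for a nonzero rational section $h$ of $\eta$. Let $Z_p$ and $Z'_p$ be the divisors of poles and of zeros of $h$. They are numerically equivalent and have no common component, so $Z_p^2=Z_pZ'_p\ge0$. Moreover $Z_p\ne0$, since otherwise $Z'_p=0$ too and $\eta$ is trivial. As $\alpha$ is holomorphic, $\omega_p$ vanishes at every point of $Z_p$.

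If the property fails for uncountably many $p$, then infinitely many of the $Z_p$ are homologous to one of them, say $Z$. For these $p$, since $\omega_p$ is closed,
\[
\int_Z i\,\omega_p\wedge\bar\omega_p=\int_{Z_p} i\,\omega_p\wedge\bar\omega_p=0,
\]
so $\omega_p$ pulls back to zero on the normalization of every component of $Z$. These forms span $V$, hence $a$ contracts $Z$. This is impossible because $Z^2\ge0$.
\end{proof}

\section{Reduction of curves with $p_a=q$}\label{sec:red}

From now on $S$ is a surface of general type with irregularity $q$. In particular, every smooth rational curve on $S$ has negative square. We call a curve $D$ \emph{admissible} if:
\begin{itemize}
\item $D$ is $1$-connected;
\item $D^2>0$ and $p_a(D)\le q$.
\end{itemize}
An \emph{end} of $D$ is a component $E$ such that $E(D-E)=1$.

\begin{lem}\label{count}
Let $D$ be admissible. Then:
\begin{itemize}
\item[(i)] $p_a(D)=q$, all components of $D$ are smooth, and the irrational ones $C_1,\dots,C_k$ have multiplicity $1$;
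\item[(ii)] the natural map $\prod J(C_i)\to\Alb(S)$ is an isomorphism, and hence so are the restriction maps $\Pic^0(S)\to\prod\Pic^0(C_i)$ and $H^1(\OO_S)\to\bigoplus H^1(\OO_{C_i})$;
\item[(iii)] if $\Gamma$ is a component of $D$ and $D\ne\Gamma$, then $D-\Gamma$ contains an end of $D$.
\end{itemize}
\end{lem}
\begin{proof}
Let $\Gamma_1$ be any component. By $1$-connectedness we can write $D=\Gamma_1+\dots+\Gamma_n$, with the $\Gamma_j$ irreducible and possibly repeated, so that the partial sums $D_j:=\Gamma_1+\dots+\Gamma_j$ satisfy $m_j:=\Gamma_jD_{j-1}\ge1$ for $j\ge2$. Put $m_1:=1$. Each $D_j$ has connected support, and by adjunction
\[
p_a(D)=\sum_j\bigl(p_a(\Gamma_j)+m_j-1\bigr).
\]

If $\Gamma_j$ is a component of $D_{j-1}$, then adding it does not change $b_1$. Otherwise it meets $D_{j-1}$ in at most $m_j$ points, and by Mayer--Vietoris adding it raises $b_1$ by at most $b_1(\Gamma_j)+m_j-1$. Furthermore $b_1(\Gamma_j)\le 2p_a(\Gamma_j)$, with equality only for smooth $\Gamma_j$, because a singular point with $r$ branches contributes $r-1$ to $b_1$ and at least $\max\{1,r-1\}$ to $p_a$. Together with Lemma \ref{lef}, this gives
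\[
2q\le b_1(D)\le\sum_j\bigl(b_1(\Gamma_j)+m_j-1\bigr)\le 2p_a(D)\le 2q.
\]

So equality holds throughout: every $m_j$ is $1$, every $\Gamma_j$ is smooth, and every repeated $\Gamma_j$ has $b_1=0$. This proves (i), and also (iii), since $\Gamma_n$ is an end when $n\ge 2$. Each new component is attached at a single point, so $H_1(D,\Z)=\bigoplus H_1(C_i,\Z)$. This free group of rank $2q$ surjects onto $H_1(S,\Z)$, which has the same rank. The surjection is therefore an isomorphism, and (ii) follows.
\end{proof}

Let $C$ be an irrational component of an admissible curve $D$. Composing the Albanese map with the projection given by (ii), we get a morphism
\[
a_C\colon S\to J(C)
\]
that restricts to an Abel--Jacobi embedding on $C$ and contracts $D-C$. If $a_C$ is not generically finite, then its image is $C$. In that case $a_C\colon S\to C$ has $C$ as a section, so it is a fibration, and its fibre $F$ satisfies $FC=1$.

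\begin{prop}\label{reduce}
Let $D$ be admissible. After blowing $S$ up and down, we may replace $D$ by an admissible curve of one of the following types, where $C$ and $C'$ are smooth, irreducible and irrational:
\begin{itemize}
\item[(I)] $D=C$, where $C^2=1$ and $C$ is the birational transform of a component of the original curve;
\item[(II)] $D=C+C'$, where $CC'=1$, $C'^2=-1$ and $C$ is a fibre of a fibration $f\colon S\to C'$.
\end{itemize}
A $2$-connected $D$ leads to type {\rm (I)}.
\end{prop}
\begin{proof}
Suppose that $D$ has a rational end $E$. If $E^2=-1$, then $DE=0$, so $D$ is the pull-back of a curve under the contraction of $E$, and that curve is admissible. If $E^2\le-2$, then $D-E$ is admissible. Indeed $(D-E)^2=D^2-2-E^2>0$ and $p_a(D-E)=p_a(D)$; and if $D-E=A+B$, then $AE+BE=1$, so, say, $AE\le0$ and $AB\ge A(B+E)\ge1$. Both operations lower the number of components counted with multiplicity, so we may assume that all ends of $D$ are irrational.

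If $D$ is irreducible, then it is smooth by Lemma \ref{count} and irrational since $D^2>0$. Blowing up $D^2-1$ of its points gives type (I). A $2$-connected admissible curve has no ends, so by Lemma \ref{count}(iii) it is irreducible from the start.

Otherwise, by Lemma \ref{count}(i) and (iii), $D$ has two distinct ends $E$ and $C'$. If one of them has negative square, we may assume that it is $C'$, and we set $A:=D-C'$; then $A^2=D^2-2-C'^2\ge0$. If neither has, we set $A:=E$. In both cases $A\le D-C'$ and $A^2\ge0$. Since $f:=a_{C'}$ contracts $A$, it is not generically finite, so it is a fibration onto $C'$. Let $C$ be a smooth fibre. The index theorem gives $A\equiv(AC')C$. Hence $0<AC'\le(D-C')C'=1$, that is, $AC'=1$ and $A\equiv C$.

The curve $A+C'$ has positive square and $p_a\le q$: either it is $D$, or it is $E+C'$, which has square $\ge2$ and genus $g(E)+g(C')\le q$. So the $1$-connected curve $C+C'\equiv A+C'$ is admissible. Finally, $C$ is irrational since $C^2=0$, and $C'^2\ge-1$ since $(C+C')^2>0$. Blowing up $C'^2+1$ points of $C'\setminus C$ gives type (II).
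\end{proof}

\section{The case of one or two components}\label{sec:move}

Throughout this section $D=C+C'$ is as in Proposition \ref{reduce}, with the convention that $C'=0$ for type (I). For both types
\[
D^2=DC=1,\qquad DC'=0.
\]
Set $a:=a_C$ and $V:=a^*H^0(\Omega^1_{J(C)})$.

Since $D$ is smooth or consists of two smooth curves meeting transversally at one point, Lemma \ref{count}(ii) says that restriction gives isomorphisms $\Pic^0(S)\cong\Pic^0(D)$ and $H^1(\OO_S)\cong H^1(\OO_D)$. So for $p\in C\setminus C'$ there is a unique $\eta_p\in\Pic^0(S)$ with $\eta_p(D)|_D\cong\OO_D(p)$. As $C$ is irrational, the morphism $p\mapsto\eta_p$ is injective, and $H^0(\OO_D(p))$ is spanned by the section $s_p$ with divisor $p$. Let $U\subset C\setminus C'$ be the cofinite set where $\eta_p$ is nontrivial. For $p\in U$ consider the sequence
\begin{equation}\label{seq}
0\to\eta_p\to\eta_p(D)\to\OO_D(p)\to0,
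\end{equation}
and let $e_p:=\partial s_p\in H^1(S,\eta_p)$ be the obstruction to lifting $s_p$.

\begin{lem}\label{obstruction}
There are nonzero forms $\omega_p\in V$, for $p\in U$, such that $\omega_p\wedge\bar e_p=0$ and every infinite subfamily of $(\omega_p)$ spans $V$.
\end{lem}
\begin{proof}
Since $h^0(\OO_D(p))=1$, the map $H^1(\OO_D)\to H^1(\OO_D(p))$ given by multiplication by $s_p$ has a one-dimensional kernel. Choose $v_p\in H^1(\OO_S)$ such that $v_p|_D$ spans this kernel, and set $\omega_p:=\bar v_p$. Coboundary maps commute with cup products up to sign, so
\[
v_p\cup e_p=\pm\,\partial\bigl(v_p|_D\cup s_p\bigr)=0\quad\text{in } H^2(S,\eta_p).
\]
By Hodge symmetry $\omega_p\wedge\bar e_p=0$.

As $s_p$ has no zero on $C'$, we have $v_p|_{C'}=0$. So $v_p$ lies in the summand $H^1(\OO_C)$ of $H^1(\OO_S)$, which is $a^*H^1(\OO_{J(C)})=\overline V$. Under Serre duality on $C$, the class $v_p$ is evaluation at $p$ on $H^0(K_C)$, up to a nonzero scalar. A nonzero form on $C$ has finitely many zeros, so any infinite subfamily of $(v_p)$ spans $H^1(\OO_C)$.
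\end{proof}

\begin{cor}\label{finite}
If $D$ is of type {\rm (I)}, then $a$ is generically finite.
\end{cor}
\begin{proof}
Otherwise the Albanese map $a$ is a fibration onto $C$ with section $C$. Fix $p\in U$, and let $F$ be a general fibre, meeting $C$ transversally at $x\ne p$. By Lemma \ref{obstruction}, $\bar e_p$ is the product of $\omega_p$ and a rational section of $\eta_p^{-1}$. Since $\omega_p$ comes from the base, $\bar e_p$ pulls back to zero on $F$, and so $e_p|_F=0$. The bundle $\eta_p$ also comes from the base, so \eqref{seq} restricts on $F$ to
\[
0\to\OO_F\to\OO_F(x)\to\mathbb C_x\to0.
\]
The nonzero element $s_p(x)\in\mathbb C_x$ has coboundary $e_p|_F=0$, whence $h^0(\OO_F(x))=2$. Thus $F$ is rational, a contradiction.
\end{proof}

\begin{prop}\label{square}
Assume that $a$ is generically finite. Then there is a birational map $S^2(C)\dashrightarrow S$ that takes a general coordinate curve $p+C$ to an irreducible curve $D_p\equiv D$.
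\end{prop}
\begin{proof}
\emph{Step 1: the curves $D_p$.} For $p\in U$ we have $H^0(\eta_p)=0$, so $H^0(\eta_p(D))$ injects into $\mathbb Cs_p$. By Lemmas \ref{wedge} and \ref{obstruction}, $e_p=0$ for all but countably many $p$. Hence $h^0(\eta_p(D))=1$ for these $p$, and by semicontinuity for all $p\in U$. The unique divisors $D_p\in|\eta_p(D)|$ therefore form an algebraic family over $U$, and $D_p$ cuts out on $D$ the divisor $p$.
\smallskip

\emph{Step 2: the general $D_p$ is irreducible.} Exactly one component $M_p$ of $D_p$ passes through $p$, and it has multiplicity $1$. The others are among the finitely many irreducible curves disjoint from $D$. After shrinking $U$ we can thus write $D_p=M_p+Z$, with $Z$ independent of $p$ and $DZ=0$.

Suppose that $Z\ne0$. Then $M_pM_{p'}=(D-Z)^2=1+Z^2\le0$, so the distinct irreducible curves $M_p$ are pairwise disjoint and have square $0$. Fix $p$. For $p',p''\in U\setminus\{p\}$, the bundle $\eta_{p'}\otimes\eta_{p''}^{-1}=\OO_S(M_{p'}-M_{p''})$ is trivial on $M_p$. These bundles generate $a^*\Pic^0(J(C))$, because the classes $p'-p''$ generate $\Pic^0(C)$. Hence $a$ contracts $M_p$, contradicting $M_p^2=0$. So $Z=0$.
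\smallskip

\emph{Step 3: the birational map.} For distinct $p,p'\in U$ we have $D_pD_{p'}=1$, so $D_p\cap D_{p'}$ is a single point $\phi(p+p')$. This defines a morphism $\phi$ from a dense open subset of $S^2(C)$ to $S$.

Suppose that $D_p$, $D_{p'}$ and $D_{p''}$ have a common point, with $p,p',p''$ distinct. Then $\eta_{p'}\otimes\eta_{p''}^{-1}=\OO_S(D_{p'}-D_{p''})$ is trivial on $D_p$. But $D_p$ is irreducible and $D_p\equiv D$, so $D_p$ is admissible and $\Pic^0(S)\to\Pic^0(D_p)$ is injective by Lemma \ref{count}. Thus $\eta_{p'}=\eta_{p''}$, which is false. So no three of the curves are concurrent. Therefore $\phi$ is injective, hence birational.
\end{proof}

\section{Proof of the theorem}

\begin{proof}[Proof of Theorem \ref{main}]
The curve $D$ is admissible, and blowing up or down does not change the minimal model. By Proposition \ref{reduce} we may assume that $D$ is of type (I) or (II).

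Let $D=C$ be of type (I), so that $g(C)=q$. By Corollary \ref{finite} and Proposition \ref{square}, $S$ is birational to $S^2(C)$, and $q\ge3$ because $S$ is of general type. The only possible rational curve on $S^2(C)$ is a $g^1_2$, of square $1-q\le-2$. So $S^2(C)$ is the minimal model, and the inverse of the map of Proposition \ref{square} is a morphism $\pi\colon S\to S^2(C)$. We have $\pi_*C\equiv\pi_*D_p=p+C$, so $(\pi_*C)^2=1=C^2$; in particular $\pi$ embeds $C$. This is case (b).

Let $D=C+C'$ be of type (II). Then $q=g(C)+g(C')>g(C)$, so $S$ is not birational to $S^2(C)$. By Proposition \ref{square}, $a_C$ is not generically finite. It is therefore a morphism $S\to C$ that is the identity on the fibre $C$ of $f$. So the fibres of $a_C$ and of $f$ have intersection number $1$, and $(a_C,f)\colon S\to C\times C'$ is birational. Since $S$ is of general type, both genera are at least $2$ and $C\times C'$ is the minimal model. This is case (a).

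A $2$-connected $D$ leads to type (I), hence to (b). Finally, (b) excludes (a): the canonical class of a product of curves is divisible by $2$, so a product contains no curve of odd square.
\end{proof}

\begin{thebibliography}{MPP2}

\bibitem[BHPV]{bhpv} W.~Barth, K.~Hulek, C.~Peters, A.~Van de Ven, \emph{Compact complex surfaces}, 2nd ed., Springer, 2004.

\bibitem[Be1]{be1} A.~Beauville, \emph{L'in\'egalit\'e $p_g\ge 2q-4$ pour les surfaces de type g\'en\'eral}, Bull. Soc. Math. France \textbf{110} (1982), 343--346.

\bibitem[Be2]{be2} A.~Beauville, \emph{Annulation du $H^1$ pour les fibr\'es en droites plats}, in: Complex algebraic varieties (Bayreuth, 1990), Lecture Notes in Math. \textbf{1507}, Springer, 1992, 1--15.

\bibitem[CCM]{ccm} F.~Catanese, C.~Ciliberto, M.~Mendes Lopes, \emph{On the classification of irregular surfaces of general type with nonbirational bicanonical map}, Trans. Amer. Math. Soc. \textbf{350} (1998), 275--308.

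\bibitem[GL1]{gl1} M.~Green, R.~Lazarsfeld, \emph{Deformation theory, generic vanishing theorems, and some conjectures of Enriques, Catanese and Beauville}, Invent. Math. \textbf{90} (1987), 389--407.

\bibitem[GL2]{gl2} M.~Green, R.~Lazarsfeld, \emph{Higher obstructions to deforming cohomology groups of line bundles}, J. Amer. Math. Soc. \textbf{4} (1991), 87--103.

\bibitem[MPP1]{mpp} M.~Mendes Lopes, R.~Pardini, G.~P.~Pirola, \emph{A characterization of the symmetric square of a curve}, Int. Math. Res. Not. IMRN (2012); arXiv:1008.1790.

\bibitem[MPP2]{bn} M.~Mendes Lopes, R.~Pardini, G.~P.~Pirola, \emph{Brill--Noether loci for divisors on irregular varieties}, arXiv:1112.6357.

\bibitem[No]{nori} M.~V.~Nori, \emph{Zariski's conjecture and related problems}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{16} (1983), 305--344.

\bibitem[Ra]{ra} C.~P.~Ramanujam, \emph{Remarks on the Kodaira vanishing theorem}, J. Indian Math. Soc. \textbf{36} (1972), 41--51.

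\bibitem[Sa]{saez} M.~S\'aez, \emph{Characterization of $C^{(n)}$}, arXiv:1406.1383.

\end{thebibliography}

\end{document}
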